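\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\saw}{saw}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{The twisted index of M2-branes and the spectrum of three-term operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study the real solution of the Bethe equations of the $U(N)$ ADHM gauge theory. Its contribution to the topologically twisted index is the quantity compared with the entropy of magnetic black holes in $\mathrm{AdS}_4$. We prove the large-$N$ formulas for this contribution and for the Bethe potential, which were conjectured from numerical data by Bobev, Choi, Hong and Reys. The error is $O(e^{-c\sqrt N})$, for any number of flavours and all positive chemical potentials. The constant term of the Bethe potential is evaluated by integrating a differential identity from a degenerate value of a parameter. A main step is to show that the extreme Bethe roots are given by the eigenvalues of a quantized mirror curve.

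\medskip
\noindent{\it Keywords: Bethe equations; twisted index; Fredholm determinants; constant problem; differential identities.}

\tableofcontents

\section{Introduction and statement of results}

A basic test of holography is the counting of black hole microstates in a gauge theory. Benini, Hristov and Zaffaroni \cite{BHZ} recovered the entropy of magnetic black holes in $\mathrm{AdS}_4\times S^7$ from the topologically twisted index of $N$ M2-branes. This index is a sum over the solutions of a system of Bethe equations \cite{BZ}. They evaluated the contribution of one solution at order $N^{3/2}$ by a continuum approximation. The same was done in \cite{HM} for the ADHM theory, a $U(N)$ theory with three adjoint fields and $N_f$ flavours. The case $N_f=1$ corresponds to $\mathrm{AdS}_4\times S^7$.

The corrections to the leading term were found numerically. Liu, Pando Zayas, Rathee and Zhao \cite{LPRZ} detected a term $\frac12\ln N$. Bobev, Hong and Reys \cite{BHR1,BHR2} then observed that, after a shift of $N$, the expansion stops after four terms, up to exponentially small errors. A similar formula for the Bethe potential was proposed in \cite{BCHR}. Closed expressions for $N$-independent terms of this kind have recently been put forward by Hong \cite{Ho} and Hosseini \cite{Hos}; see also the M-theory predictions in \cite{BG}. To our knowledge, neither these expansions nor their logarithmic term have been proved from the Bethe equations.

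In this paper we prove both expansions for the ADHM theory, and we evaluate the constant term of the Bethe potential. For the constant we use the strategy by which Xu and Zhao \cite{XZ}, building on Its, Lisovyy and Prokhorov \cite{ILP}, evaluated the total integral of a coupled Painlev\'e V Hamiltonian. The unknown quantity is related to an action. The derivative of the action in a parameter is determined by endpoint data, and is integrated from a parameter value at which the problem is solvable. Here the action is the Bethe potential, and the parameter is the slope of the external potential. The endpoint data turn out to be the constant term of a Fredholm determinant, which we find by applying the same strategy again.

\subsection{The Bethe equations}

Fix an integer $N_f\ge1$ and $\Delta_1,\dots,\Delta_4>0$ with sum $2$. Put
\[
\theta_1=\pi\Delta_1,\quad \theta_2=\pi\Delta_2,\quad \theta_3=\pi(\Delta_3+\Delta_4),\quad \vartheta=\pi-\tfrac12\theta_3,\quad a_+=\pi N_f\Delta_3,\quad a_-=\pi N_f\Delta_4 .
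\]
With $w_\theta(t)=2\Im\Li_2(e^{-|t|+i\theta})$, define
\begin{equation}\label{WV}
W=\sum_{c=1}^3w_{\theta_c},\qquad V(t)=N_fw_\vartheta(t)+a_\pm|t|\quad\text{for }\pm t\ge0 .
\end{equation}
The Bethe potential is
\begin{equation}\label{energy}
\cE(t_1,\dots,t_N)=\frac12\sum_{i,j=1}^NW(t_i-t_j)+\sum_{i=1}^NV(t_i).
\end{equation}
Up to permutations it has a unique minimizer $t_1<\dots<t_N$; see Section \ref{sec:exist}. We denote the minimum by $\cE_N$ and the Hessian at the minimizer by $H$. Exponentiating the critical point equations gives the Bethe equations of the ADHM theory,
\[
e^{\frac i2(a_+-a_-)}\left(\frac{\sinh\frac12(i\vartheta-t_k)}{\sinh\frac12(i\vartheta+t_k)}\right)^{N_f}\prod_{j\ne k}\prod_{c=1}^3\frac{\sinh\frac12(t_k-t_j-i\theta_c)}{\sinh\frac12(t_k-t_j+i\theta_c)}=1 .
\]

The index on a surface of genus $\mathfrak g$ depends on fluxes $\fn_1,\dots,\fn_4$ with sum $2\chi$, where $\chi=1-\mathfrak g$. We allow all real fluxes. Let $(\fp_1,\fp_2,\fp_3)=(\fn_1,\fn_2,\fn_3+\fn_4)$ and
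\[
\ell_\theta(t)=\ln\left|2\sinh\tfrac12(t+i\theta)\right|,\qquad Y(t)=N_f\fp_3\ell_\vartheta(t)+\tfrac12N_f(\fn_3-\fn_4)t .
\]
The contribution of the minimizer to the index \cite{BZ} has modulus $e^{-F_N}$, where
\begin{equation}\label{FN}
F_N=\chi\ln\det H-\chi\sum_{i\ne j}\ell_0(t_i-t_j)-\sum_{i,j}\sum_c(\fp_c-\chi)\ell_{\theta_c}(t_i-t_j)+\sum_iY(t_i).
\end{equation}
We take \eqref{FN} as the definition of $F_N$.

\subsection{Large-$N$ asymptotics}

We write $\int_+$ for an integral along $\R+i\delta$ with small $\delta>0$, and set
\begin{gather*}
\hat N=N-\frac{N_f}{24}+\frac{N_f}{12}\Big(\frac1{\Delta_1}+\frac1{\Delta_2}\Big)+\frac1{12N_f}\Big(\frac1{\Delta_3}+\frac1{\Delta_4}\Big),\\
\Sigma(\omega)=\sum_{c=1}^3\coth\frac{\theta_c\omega}2-\coth\pi\omega .
\end{gather*}
All error terms are locally uniform in the parameters.

\begin{thm}\label{thm1}
There is $c>0$ such that, as $N\to\infty$,
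\[
\cE_N=\frac{2\pi^2}3\sqrt{2N_f\Delta_1\Delta_2\Delta_3\Delta_4}\;\hat N^{3/2}+g+O(e^{-c\sqrt N}),
\]
where
\begin{equation}\label{g}
g=-\frac18\int_+\left[\frac{N_f^2\sinh\frac{\theta_3\omega}2}{\sinh\pi\omega\,\sinh\frac{\theta_1\omega}2\sinh\frac{\theta_2\omega}2}+\Sigma(\omega)\Big(\coth\frac{a_+\omega}2+\coth\frac{a_-\omega}2\Big)\right]\frac{d\omega}{\omega^2}.
\end{equation}
\end{thm}

\begin{cor}\label{cor1}
For $N_f=1$ and $\Delta_1=\dots=\Delta_4=\frac12$, with $\mathsf G$ denoting Catalan's constant,
\[
\cE_N=\frac{\pi^2\sqrt2}6\Big(N+\frac58\Big)^{3/2}-\mathsf G-\frac{5\zeta(3)}{8\pi}+O(e^{-c\sqrt N}).
\]
\end{cor}

Already at $N=1$ the explicit terms give $3.6637$, while $\cE_1=4\mathsf G\approx3.6639$.

\begin{thm}\label{thm2}
There are $c>0$ and a constant $f$, independent of $N$, such that
\[
F_N=\frac\pi3\sqrt{2N_f\Delta_1\Delta_2\Delta_3\Delta_4}\left(\hat N^{3/2}\sum_{k=1}^4\frac{\fn_k}{\Delta_k}-\frac{\mathfrak c}4\hat N^{1/2}\right)+\frac\chi2\ln\hat N+f+O(e^{-c\sqrt N}),
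\]
where
\begin{align*}
\mathfrak c={}&N_f\left[\frac{\fn_1}{\Delta_1^2}+\frac{\fn_2}{\Delta_2^2}+\chi\frac{\Delta_3+\Delta_4}{\Delta_1\Delta_2}\right]\\
&+\frac1{N_f}\left[\frac{\fn_3}{\Delta_3^2}+\frac{\fn_4}{\Delta_4^2}+\chi\Big(\frac1{\Delta_3}+\frac1{\Delta_4}\Big)\Big(\frac2{\Delta_1}+\frac2{\Delta_2}+\frac2{\Delta_3+\Delta_4}-1\Big)\right].
\end{align*}
\end{thm}

\begin{rem}
The constant $f$ is linear in the fluxes. For $\chi=0$, differentiation of \eqref{energy} gives $\pi F_N=\sum\fn_k\partial_{\Delta_k}\cE_N$, and hence $\pi f=\sum\fn_k\partial_{\Delta_k}g$. Thus $f$ is explicit up to a term $\chi f_0(\Delta,N_f)$, which we do not evaluate. We make no claim about the other solutions of the Bethe equations, or about the two-node equations of the ABJM theory.
\end{rem}

\subsection{The extreme roots}

In Section \ref{sec:edge} we define an explicit positive trace class operator $\rho_a$, with eigenvalues $e^{-E_j(a)}$, $j\ge0$, in decreasing order.

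\begin{thm}\label{thm3}
Let $\mu=\pi^2(2N_f\Delta_1\Delta_2\Delta_3\Delta_4\hat N)^{1/2}$. For every fixed $j\ge0$,
\[
t_{1+j}=-\frac\mu{a_-}+E_j(a_-)+O(e^{-c\sqrt N}),\qquad t_{N-j}=\frac\mu{a_+}-E_j(a_+)+O(e^{-c\sqrt N}).
\]
\end{thm}

\begin{rem}
Comparison with the kernel computed by Kashaev and Mari\~no \cite{KM} shows that the $e^{E_j(a)}$ are the eigenvalues of the three-term operator $e^{\mathsf x}+e^{\mathsf y}+e^{-m\mathsf x-n\mathsf y}$, where $m=\theta_1/\theta_2$, $n=\theta_3/\theta_2$ and $[\mathsf x,\mathsf y]=2\pi i\theta_2/a$. For equal angles this is the quantized mirror curve of local $\mathbb P^2$. The proofs do not use this identification.
\end{rem}

Several of our tools have earlier sources. The convexity argument goes back to Yang and Yang \cite{YY}, and contour integrals of a counting function to work such as \cite{DV}. Bethe equations for the spectra of anharmonic oscillators are due to Voros \cite{Vo} and Dorey and Tateo \cite{DT}. Their relation to bilinear identities is explained in \cite{KLWZ}; see \cite{BGT} for bilinear identities for mirror curves. Expansions of the type of the auxiliary Proposition \ref{prop1}, with their constants, were predicted in \cite{MP,GHM,Ha,No}. Our proof of it uses the method of Combes and Thomas \cite{CT} and a conjugation of the kind used in \cite{KM}.

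Section \ref{sec:det} treats the model determinant. In Section \ref{sec:edge} we show that its zeros solve the Bethe equations for a linear potential. In Section \ref{sec:roots} two such solutions are joined to approximate the minimizer, which proves Theorem \ref{thm3}. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}.

\section{Model determinant and the differential identity}\label{sec:det}

We write $\hat h(\omega)=\int h(x)e^{-i\omega x}dx$. A strip is a set $|\Im x|<\delta$. A function $U$ is called \emph{admissible}, with slopes $s_\pm>0$, if it is real on $\R$ and holomorphic in a strip, $U''$ is even, and $U(x)=\pm s_\pm x+O(e^{-\delta|x|})$ as $\Re x\to\pm\infty$. We put
\[
U^0(x)=s_\pm|x|\ \ (\pm x\ge0),\qquad r_U=\frac1{s_+}+\frac1{s_-},\qquad d_U=s_++s_-,\qquad m_U=\int(U-U^0).
\]
Thus $\widehat{U''}=d_U-m_U\omega^2+O(\omega^4)$. If $h$ is even and decays exponentially, and $\tilde U$ is admissible with the same slopes as $U$, Parseval's formula gives
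\begin{equation}\label{pars}
\int Uh=-\frac1{2\pi}\int_+\widehat{U''}\,\hat h\,\frac{d\omega}{\omega^2},\qquad \int\big(U\tilde U-(U^0)^2\big)=\frac1{2\pi}\int_+\widehat{U''}\,\widehat{\tilde U''}\,\frac{d\omega}{\omega^4}.
\end{equation}

Let $U$ and $T$ be admissible with slopes $\alpha_\pm$ and $\beta_\pm$. Let $p=-i\hbar\,d/dx$, where $0<\hbar\le1$. The operator $\rho=e^{-U(x)/2}e^{-T(p)}e^{-U(x)/2}$ is positive and of trace class. Hence $J(\mu)=\ln\det(1+e^\mu\rho)$ is holomorphic for $|\Im\mu|<\pi$.

\begin{prop}\label{prop1}
For fixed $\hbar$ and $\epsilon>0$, as $\Re\mu\to+\infty$ with $|\Im\mu|\le\pi-\epsilon$,
\begin{equation}\label{Jasy}
J(\mu)=\frac{r_Ur_T}{12\pi\hbar}(\mu^3+\pi^2\mu)+b\mu+A+O(e^{-c\Re\mu}),
\end{equation}
where
\begin{gather*}
b=\frac{\hbar d_Ud_T}{48\pi}-\frac{r_Tm_U+r_Um_T}{2\pi\hbar},\\
A=\frac1{16\pi^2}\sum_\pm\int_+\left[\widehat{U''}^{\,2}\coth\frac{\beta_\pm\hbar\omega}2+\widehat{T''}^{\,2}\coth\frac{\alpha_\pm\hbar\omega}2\right]\frac{d\omega}{\omega^3}.
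\end{gather*}
\end{prop}

We shall integrate a differential identity in $\hbar$ from the classical value $\hbar=0$. The estimates in the next two subsections are uniform for $0<\hbar\le1$.

\subsection{The one-point density}

For a real Lipschitz function $u$, consider the Hilbert space of $\psi\in L^2(\R)$ with finite norm
\[
\|\psi\|_u^2=\|e^{-u/2}\psi\|^2+\|e^{T(p)/2}\psi\|^2 .
\]
Since $e^{-T}$ is integrable, this space has a reproducing kernel $G_u$. Put
\[
n_u(x,y)=e^{-u(x)/2}G_u(x,y)e^{-u(y)/2},\qquad \varrho_u(x)=2\pi\hbar\,n_u(x,x).
\]
If $u$ is bounded below, then $G_u=(e^{-u}+e^{T(p)})^{-1}$, and $0\le n_u\le1$ as an operator. We have $J=\ln\det(1+e^{-T/2}e^{\mu-U}e^{-T/2})$, and replacing $U(x)$ by $U(\lambda x)$ is equivalent to replacing $\hbar$ by $\lambda\hbar$. Differentiation therefore gives, for real $\mu$,
\begin{equation}\label{diffid}
2\pi\hbar\,\partial_\mu J=\int\varrho_{U-\mu}\,dx,\qquad -2\pi\hbar^2\partial_\hbar J=\int xU'(x)\varrho_{U-\mu}(x)\,dx .
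\end{equation}

\begin{lem}\label{lem1}
{\rm(a)} There is $\eta>0$, depending only on $T$, such that
\[
|\ln\varrho_{u_1}(x)-\ln\varrho_{u_0}(x)|\le9\sup_ye^{-\eta|x-y|/\hbar}|u_1(y)-u_0(y)|.
\]
{\rm(b)} If $|u'|,|u''|\le C$, then $\varrho_u(x)=(1+O(\hbar^2))\int(1+e^{u(x)+T(p)})^{-1}dp$, uniformly in $u$ and $x$.
\end{lem}

\begin{proof}
We have $G_u(x,x)=\max_\psi(2\Re\psi(x)-\|\psi\|_u^2)$. Truncate $u$ at the levels $c_0\pm M$, for any fixed $c_0$. By dominated convergence, weak compactness and Fatou's lemma, the resulting densities tend to $\varrho_u(x)$ as $M\to\infty$. So we may work with bounded functions.

Choose $\eta$ so that $|e^{T(p+w)-T(p)}-1|\le\frac12$ for real $p$ and $|w|\le\eta$. Replacing $T(p)$ by $T(p+w)$ in the scalar product gives a form $\langle(1+B_w)\cdot,\cdot\rangle_u$, with $B_w$ holomorphic and $\|B_w\|\le\frac12$. The identity
\[
(1+B_w)^{-1}G_u(\cdot,x)=e^{-iw(\cdot-x)/\hbar}G_u(\cdot,x)
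\]
holds for real $w$, and hence for $|w|<\eta$. Taking norms at $w=\pm i\eta/2$, we obtain
\begin{equation}\label{CT}
\int e^{\eta|x-y|/\hbar}|n_u(y,x)|^2dy\le8\,n_u(x,x).
\end{equation}
Along $u=u_0+sv$, the resolvent identity gives
\[
\partial_sn_u(x,x)=-v(x)n_u(x,x)+\int v(y)|n_u(y,x)|^2dy .
\]
Together with \eqref{CT}, this proves (a).

For (b), let $u_0$ be the constant $u(x)$, and let $v$ be $u-u(x)$ truncated at $\pm M$. Then $|v(x+y)|\le C|y|$ and $|v(x+y)+v(x-y)|\le Cy^2$. At $s=0$ the density is the integral in (b), and $|n_{u_0}(x+y,x)|$ is even in $y$. So the first derivative at $s=0$ is $O(\hbar^2)n_{u_0}(x,x)$. The second derivative, for any $s$, equals $\langle(2n_u-1)\varphi,\varphi\rangle$ with $\varphi=v\,n_u(\cdot,x)$. By \eqref{CT} and (a) it obeys the same bound.
\end{proof}

\subsection{Two explicit evaluations}

Let $k_\lambda(x)=-\frac\lambda\pi\ln(1-e^{-\pi|x|/\lambda})$, so that $\hat k_\lambda=(\lambda\omega\coth\lambda\omega-1)/\omega^2$.

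\begin{lem}\label{lem2}
{\rm(a)} Let $\alpha>0$, $\lambda=\alpha\hbar/2$ and $0<\sigma<1$. Let $T_\sigma$ be the image of $T$ under the Fourier multiplier $\sinh(\sigma\lambda\omega)/\sinh(\lambda\omega)$. Then, for the linear function $u(x)=\alpha x$,
\[
\int e^{\sigma\alpha x}\varrho_{\alpha x}(x)\,dx=\frac\pi{\alpha\sin\pi\sigma}\int e^{-T_\sigma(p)}dp .
\]
{\rm(b)} Let $u$ be real on $\R$ and holomorphic in a strip, with $|u'|\le C$ there. Then, whenever $u(x)\le0$,
\[
\varrho_u(x)=-r_Tu(x)+\sum_\pm\beta_\pm^{-1}(k_{\beta_\pm\hbar/2}*u'')(x)+O(e^{cu(x)}).
\]
\end{lem}

\begin{proof}
(a) In the $p$-representation, the domain of $e^{-\alpha x/2}$ is the Hardy space of $-\lambda<\Im p<0$, and this operator takes the boundary value on $\R-i\lambda$. Let $w$ be holomorphic there, with $2\Re w$ the Poisson integral of $T$ on $\R$ and of $0$ on $\R-i\lambda$. Then $e^{-w}$ is bounded and $e^w$ grows at most exponentially. Multiplication by $e^w$ is thus an isometry of our Hilbert space onto $L^2((1+e^{-\alpha x})dx)$. (To see that the product lies in the Hardy space, insert a factor $e^{-\epsilon p^2}$ and let $\epsilon\to0$.)

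For an orthonormal basis $\psi_j$, the integral to be computed is $2\pi\hbar\sum\|e^{-(1-\sigma)\alpha x/2}\psi_j\|^2$. These norms are $L^2$ norms on the line $\Im p=-(1-\sigma)\lambda$. On this line $2\Re w=T_\sigma$, and
\[
2\pi\hbar\sum_j|e^{w(p)}\psi_j(p)|^2=\int\frac{e^{-(1-\sigma)\alpha x}}{1+e^{-\alpha x}}dx=\frac\pi{\alpha\sin\pi\sigma}.
\]

(b) We may take $x=0$ and assume that $\mu=-u(0)$ is large. For small $\epsilon>0$ put
\[
v(x)=\int_0^x\frac{u'(y)\,dy}{1+e^{-\epsilon\mu}\cosh y}.
\]
By Lemma \ref{lem1}, replacing $u$ by $v-\mu$ changes both sides by exponentially small amounts. In a fixed strip, $|e^{\pm v}|\le\Lambda:=Ce^{C\epsilon\mu}$. Consider the operators
\[
M=e^v+e^{\mu-T(p)},\qquad M_\pm=e^v+e^{\mu\mp\beta_\pm p}.
\]
They are bounded below by $\Lambda^{-1}$, and $n_{v-\mu}=1-e^{v/2}M^{-1}e^{v/2}$.

Let $\Pi_\pm$ project onto $\pm p>\mu/(2\beta_\pm)$, and let $\Pi_0=1-\Pi_+-\Pi_-$. On the range of $\Pi_0$ we have $e^{\mu-T}\ge ce^{\mu/2}$. On the range of $\Pi_\pm$ we have $T=\pm\beta_\pm p+O(e^{-c\mu})$. Also $\|\Pi_+e^v\Pi_-\|\le\Lambda e^{-c\mu}$, because conjugation by $e^{\delta p/\hbar}$ replaces $v(x)$ by $v(x-i\delta)$. Here $c$ does not depend on $\epsilon$. Consequently the quadratic form of $M$ agrees with that of
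\[
\Pi_+M_+\Pi_+\oplus\Pi_0e^{\mu-T}\Pi_0\oplus\Pi_-M_-\Pi_-
\]
up to a relative error $O(\Lambda^2e^{-c\mu})$. In the same way, $M_\pm$ splits along $\Pi_\pm$ and $1-\Pi_\pm$. Inverting, and taking $\epsilon$ small, we obtain
\begin{equation}\label{dec}
\|n_{v-\mu}-\tilde n\|=O(e^{-c\mu}),\qquad \tilde n=1-e^{v/2}(M_+^{-1}+M_-^{-1})e^{v/2}.
\end{equation}

Now let $\lambda=\beta_+\hbar/2$. Let $w$ be holomorphic in $0<\Im x<\lambda$, with bounded real part equal to $-v/2$ on $\R$ and to $0$ on $\R+i\lambda$. The multipliers $e^{\pm w}$ preserve the Hardy space, which is the domain of $e^{-\beta_+p/2}$. Hence
\[
e^{-v/2}e^{-\beta_+p}e^{-v/2}=e^{i\Im w}e^{-\beta_+p}e^{-i\Im w}.
\]
The Cauchy--Riemann equations give $(\Im w)'=-(v-k_\lambda*v'')/(\beta_+\hbar)$ on $\R$. Treating $M_-$ by complex conjugation, we find
\[
\tilde n(x,y)=\sum_\pm\frac{\pm e^{\pm i\varphi_\pm}}{2i\beta_\pm\hbar\sinh\frac{\pi(x-y)}{\beta_\pm\hbar}},\qquad \varphi_\pm=\frac1{\beta_\pm\hbar}\int_y^x(\mu-v+k_{\beta_\pm\hbar/2}*v'').
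\]
Thus $2\pi\hbar\,\tilde n(0,0)$ is the claimed expression.

Both kernels in \eqref{dec} have first derivatives $O(\Lambda^2\mu^2\hbar^{-2})$. For $n_{v-\mu}$ this follows from $e^{-v}+e^{T-\mu}\ge\Lambda^{-1}+e^{T-\mu}$ and the Cauchy--Schwarz inequality. Testing \eqref{dec} with the indicator of $[0,\hbar e^{-c\mu/2}]$ completes the proof, for $\epsilon$ small enough.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}

First let $\mu$ be real. For $\pm x>0$, let $\varrho^0(x)$ be the density for the linear function $\pm\alpha_\pm x-\mu$. Lemma \ref{lem1} gives $xU'\varrho_{U-\mu}-U^0\varrho^0=O(\mu e^{-c|x|})$. We use Lemma \ref{lem2}(b) for $|x|\le c\mu$ and integrate by parts. Up to $O(e^{-c\mu})$, this gives
\begin{equation}\label{mid}
\int(xU'\varrho_{U-\mu}-U^0\varrho^0)=-r_Tm_U\mu+\sum_\pm\mathcal I(U,\beta_\pm),
\end{equation}
where
\[
\mathcal I(U,\beta)=\frac1\beta\int\Big[\frac{U^2-(U^0)^2}2+xU'\,(k_{\beta\hbar/2}*U'')\Big]=\frac{\beta\hbar^2}{16\pi}\int_+\frac{\widehat{U''}^{\,2}\,d\omega}{\omega^2\sinh^2(\beta\hbar\omega/2)} .
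\]
The last equality follows from \eqref{pars} and an integration by parts, since $(xU')''$ has transform $(1-\omega\partial_\omega)\widehat{U''}$.

Next let $\alpha=\alpha_+$ and $\lambda=\alpha\hbar/2$. By Lemma \ref{lem2}(b),
\[
\int_{-\infty}^0e^{\sigma\alpha x}\varrho_{\alpha x-\mu}\,dx-\frac{r_T}\alpha\Big(\frac\mu\sigma+\frac1{\sigma^2}\Big)
\]
extends holomorphically to a disc around $\sigma=0$, where it is $O(e^{-c\mu})$. So, up to this error, $\int_0^\infty U^0\varrho^0$ is the coefficient of $\sigma$ in $\pi e^{\sigma\mu}(\alpha\sin\pi\sigma)^{-1}\int e^{-T_\sigma}$.

Let $\tilde T$ be the image of $T$ under the multiplier $\lambda\omega/\sinh\lambda\omega$. Then $T_\sigma=\sigma\tilde T+O(\sigma^3e^{-c|p|})$, and so
\[
\int e^{-T_\sigma}=\frac{r_T}\sigma-\sigma m_{\tilde T}+\frac{\sigma^2}2\int\big(\tilde T^2-(T^0)^2\big)+O(\sigma^3),\qquad m_{\tilde T}=m_T+\frac{\lambda^2d_T}6 .
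\]
By \eqref{pars}, therefore,
\begin{equation}\label{end}
\int_0^\infty U^0\varrho^0=\frac{r_T}{6\alpha}(\mu^3+\pi^2\mu)-\Big(\frac{m_T}\alpha+\frac{\alpha\hbar^2d_T}{24}\Big)\mu+\mathcal I(T,\alpha)+O(e^{-c\mu}).
\end{equation}
The map $\psi(x)\mapsto\overline{\psi(-x)}$ commutes with $p$, so the negative half-line gives the same expression with $\alpha=\alpha_-$.

Let $R(\hbar)$ be $J$ minus the polynomial in \eqref{Jasy}. Formulas \eqref{diffid}, \eqref{mid} and \eqref{end} say that $\hbar^2R'(\hbar)=O(e^{-c\mu})$, uniformly in $\hbar$. Lemma \ref{lem1}(b) and the first identity in \eqref{diffid} give $R=R_0/\hbar+O(\hbar\mu^3)$, with $R_0$ independent of $\hbar$. Letting $\hbar\to0$ shows that $R_0=O(e^{-c\mu})$. Integration from $\hbar=e^{-c\mu/2}$ now gives $R=O(\mu^3e^{-c\mu/2})$.

For $|\Im\mu|\le\pi-\epsilon/2$ we have $|J(\mu)|\le C_\epsilon J(\Re\mu)$, so $R$ is polynomially bounded there. The two-constants theorem extends the exponential bound to $|\Im\mu|\le\pi-\epsilon$. \qed

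\section{Special solution of the Bethe equations}\label{sec:edge}

Put $P=\theta_1\theta_2\theta_3$, $\Theta=\sum_c1/\theta_c$, and
\[
K_\theta(t)=\frac{\sin\theta}{\cosh t-\cos\theta},\qquad K=\sum_cK_{\theta_c},\qquad S(t)=\frac1{2\pi}\int_{-\infty}^tK .
\]
We have $w_\theta''=K_\theta-2(\pi-\theta)\delta_0$ and $\hat K_\theta=2\pi\sinh((\pi-\theta)\omega)/\sinh\pi\omega$. Since $\sum\theta_c=2\pi$, it follows that
\begin{equation}\label{What}
W'=2\pi(S-\mathbf 1_{t>0}),\qquad \omega^2\hat W=2\pi-\hat K=\frac{8\pi\prod_c\sinh(\theta_c\omega/2)}{\sinh\pi\omega},\qquad \hat W(0)=P .
\end{equation}
Moreover, $K$ is positive and $K(t)\asymp e^{-|t|}$. This is clear if all $\theta_c\le\pi$. If, say, $\theta_3>\pi$, then $K_{\theta_3}=-K_{\theta_1+\theta_2}$. The claim then follows from $\cos\theta_1,\cos\theta_2>\cos(\theta_1+\theta_2)$ and $\sin\theta_1+\sin\theta_2>\sin(\theta_1+\theta_2)$.

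For $a>0$, let $\rho_a$ be the operator of Section \ref{sec:det} with $\hbar=1$ and
\begin{gather*}
T(p)=\ln(1+e^{2\pi p})-\theta_3p,\qquad \alpha_-=\theta_1/a,\qquad \alpha_+=\theta_2/a,\\
\widehat{U''}(\omega)=\frac{\pi\omega\sinh((\theta_1+\theta_2)\omega/2)}{\sinh(a\omega/2)\sinh\pi\omega}.
\end{gather*}
Here $\widehat{T''}=\pi\omega/\sinh(\omega/2)$. Substituting in Proposition \ref{prop1}, and rescaling $\omega$ by $a$ in the terms with $T$, gives
\begin{gather}
J(\mu)=\frac a{6P}(\mu^3+\pi^2\mu)+b(a)\mu+A(a)+O(e^{-c\Re\mu}),\label{Ja}\\
b(a)=-\frac\pi{12a}-\frac{a\Theta}{24},\qquad A(a)=\frac1{16}\int_+\frac{\Sigma(\omega)\,d\omega}{\omega\sinh^2(a\omega/2)}.\label{Aa}
\end{gather}
Let $E_0\le E_1\le\cdots$ be the eigenvalues of $-\ln\rho_a$. Define the counting function
\[
z_a(E)=\sum_{j\ge0}S(E-E_j)-\frac a{2\pi}.
\]

\begin{prop}\label{prop2}
We have $z_a(E_j)=j+\frac12$ for all $j\ge0$. As $\Re E\to+\infty$ in a strip,
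\begin{equation}\label{za}
z_a(E)=\frac{aE^2}{2P}+b(a)+O(e^{-c\Re E}).
\end{equation}
For $E\ge E_0$ and $k\ge1$, with constants independent of $a$,
\begin{equation}\label{zb}
z_a'\ge c\sqrt{az_a},\qquad |z_a^{(k)}|\le C_kz_a' .
\end{equation}
As $a\to\infty$, $E_0$ tends to $E_*=-\sum_c\frac{\theta_c}{2\pi}\ln\frac{\theta_c}{2\pi}$.
\end{prop}

\begin{proof}
Let $\varphi_c=\pi-\theta_c$. Since $\pi S(t)=\sum_c\Im\ln(1+e^{t+i\varphi_c})$, we have
\begin{equation}\label{zJ}
2\pi iz_a(E)=-ia+\sum_c\big[J(E+i\varphi_c)-J(E-i\varphi_c)\big].
\end{equation}
Now \eqref{za} follows from \eqref{Ja}, because $\sum\varphi_c=\pi$ and $\sum\varphi_c^3=\pi^3-3P$.

\emph{The functional relation.} Let $\gamma=\theta_3/2$, $q_c=e^{i\theta_c}$ and $y=e^x$. For $u>0$ put
\[
h_u(x)=\frac{u-e^{i\gamma}y}{u-e^{-i\gamma}y},\qquad\text{so that}\quad h_0=q_3,\quad h_\infty=1 .
\]
The function $U$ is holomorphic for $|\Im x|<\gamma+a/2$. Its Fourier transform shows that $U'(x+\frac{ia}2)-U'(x-\frac{ia}2)=iK_\gamma(x)$. Integrating from $-\infty$, we get
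\begin{equation}\label{pearson}
e^{-U(x+ia/2)}=q_1h_1(x)e^{-U(x-ia/2)}.
\end{equation}
The operator $e^{-T(p)}$ has the Cauchy kernel
\[
\mathsf c(x-x')=\frac1{2\pi i}\frac{\sqrt{yy'}}{e^{-i\gamma}y-e^{i\gamma}y'}.
\]
Let $\mathcal D[h]=\sum_n\frac1{n!}\int\det(\mathsf c(x_i-x_j))\prod h(x_i)dx_i$. This is an entire, translation invariant function of $h\in L^1$, and $\Xi(\kappa):=\det(1+\kappa\rho_a)=\mathcal D[\kappa e^{-U}]$.

Border the matrix $(e^{-i\gamma}y_i-e^{i\gamma}y_j)^{-1}$ by the row $(v-e^{i\gamma}y_j)^{-1}$, the column $(e^{-i\gamma}y_i-u)^{-1}$ and the corner $(v-u)^{-1}$. Cauchy's determinant formula then identifies the first Fredholm minor:
\[
\frac{M(u,v)}{v-u}=\Xi(\kappa)\Big[\frac1{v-u}-\kappa\int\tilde\phi_v\,(1+\kappa\rho_a)^{-1}\phi_u\Big],\qquad M(u,v):=\mathcal D[\kappa e^{-U}h_u/h_v].
\]
Here $\phi_u=\sqrt y\,e^{-U/2}/(e^{-i\gamma}y-u)$ and $2\pi i\tilde\phi_v=\sqrt y\,e^{-U/2}/(v-e^{i\gamma}y)$ belong to $L^2$.

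Take $\kappa=-e^{E_j}$. If the eigenvalue were multiple, $M$ would vanish identically. This is impossible, since $M(0,\infty)=\Xi(q_3\kappa)\ne0$. So the eigenvalue is simple, and $M(u,v)/(v-u)$ is a function of $u$ times a function of $v$. It follows that
\begin{equation}\label{cycle}
v\,M(u,0)M(0,\infty)M(\infty,v)=-u\,M(u,\infty)M(\infty,0)M(0,v).
\end{equation}
We have $\mathcal D[\kappa e^{-U}h_u^{\pm1}]=\mathcal D[\kappa e^{-U(\cdot+\ln u)}h_1^{\pm1}]$. So \eqref{cycle} continues analytically to $u=e^{-ia/2}$ and $v=e^{ia/2}$. By \eqref{pearson} and translation invariance, at these points $h_u$ may be replaced by $1/q_1$, and $1/h_v$ by $q_1$. As $q_1q_2q_3=1$, we obtain
\[
e^{ia}\prod_c\Xi(q_c\kappa)=-\prod_c\Xi(\kappa/q_c).
\]
By \eqref{zJ}, this says that $z_a(E_j)=I_j+\frac12$ with integers $I_j$.

\emph{The integers.} Since $z_a$ is increasing, $I_j-j$ is nondecreasing. The eigenvalues depend continuously on $a$, so $I_0$ does not depend on $a$. For $a<\pi$ we have $z_a>-\frac12$. Hence $I_j\ge j$ for all $a$ and $j$.

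Let $n(E)=\#\{j:E_j\le E\}$. If some $I_j$ exceeded $j$, we would have $n-z_a\le-\frac12$ for all large $E$. But $K*(n-z_a)=a-W*z_a''$ tends to $0$ by \eqref{za}. So $I_j=j$.

\emph{The bounds.} The equations just proved can be written as $\sum_{j\ne i}W'(E_i-E_j)=a$. Summing over $i<k$, we find for $E_{k-1}\le E\le E_k$ that
\[
ak=\sum_{i<k\le j}W'(E_i-E_j)\le C\sum_{i<k\le j}e^{E_i-E}e^{E-E_j}\le Cz_a'(E)^2 .
\]
As $z_a(E)\le k+\frac12$, this gives the first bound in \eqref{zb}. The second follows from $|K^{(k)}|\le C_kK$.

Finally, by Fourier inversion, $U(ax)$ converges uniformly as $a\to\infty$ to $\frac{\theta_1+\theta_2}{2\pi}\ln(1+e^{2\pi x})-\theta_1x$. The minimum of this function plus the minimum of $T$ is $E_*$. Clearly $E_0\ge\min U+\min T$, and wave packets of width $\sqrt a$ give the matching upper bound.
\end{proof}

\section{Asymptotics of the Bethe roots as $N\to\infty$}\label{sec:roots}

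The function $V$ in \eqref{WV} is admissible, with $V''=N_fK_\vartheta>0$. In this section and the next, $V$ may be any admissible function with $V''>0$ and slopes $a_\pm$. The estimates are uniform over compact families of such functions, because those of Section \ref{sec:det} depend only on the constants in the definition of admissibility.

\subsection{Existence and uniqueness}\label{sec:exist}

For a configuration $(t_j)$ let
\[
z(t)=\sum_jS(t-t_j)+\frac{V'(t)}{2\pi},\qquad n(t)=\#\{j:t_j\le t\}.
\]
On $t_1\le\dots\le t_N$, the function $\cE$ agrees with a smooth function on $\R^N$ whose gradient has components $2\pi(z(t_j)-j+\frac12)$. Its Hessian is
\begin{equation}\label{hess}
\begin{gathered}
H_{ij}=2\pi z'(t_i)\delta_{ij}-K(t_i-t_j),\\
\langle Hx,x\rangle=\sum_{i<j}K(t_i-t_j)(x_i-x_j)^2+\sum_iV''(t_i)x_i^2 .
\end{gathered}
\end{equation}
So this smooth function is strictly convex. A minimizer of $\cE$ exists because $W$ is bounded and $V\to\infty$. Its points are distinct because $W'(0^+)<0$. It is therefore the unique solution of $z(t_j)=j-\frac12$, $1\le j\le N$.

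\subsection{An approximate solution}

Let $\tilde V$ be the admissible function with slopes $a_\pm$ and $\widehat{\tilde V''}=P\widehat{V''}/\hat W$. Then $W*\tilde V=PV$, and \eqref{What} gives $m_{\tilde V}=m_V-P\Theta d_V/12$. Define $\mu>0$ and $\tau_\pm$ by
\begin{equation}\label{mu}
\frac{r_V\mu^2}{2P}=N+\xi+\frac{\pi r_V}{12},\qquad \xi=\frac{m_V}P-\frac{\Theta d_V}{24},\qquad \tau_\pm=\pm\frac\mu{a_\pm}.
\end{equation}
For the function \eqref{WV} we have $d_V=N_f\theta_3$ and $m_V=d_V(4\pi^2-\theta_3^2)/24$. In that case $r_V\mu^2/2P=\hat N$, and $\mu$ is as in Theorem \ref{thm3}.

We write $X\simeq X'$ if $X-X'=O(e^{-c\mu})$. The symbols $I_-$, $I_0$, $I_+$ denote intervals $(-\infty,s\tau_-]$, $[s\tau_-,s\tau_+]$, $[s\tau_+,\infty)$, each with an arbitrary fixed $s\in(0,1)$. We use three model counting functions:
\[
z_-(t)=z_{a_-}(t-\tau_-),\qquad z_0'(t)=\frac{\mu-\tilde V(t)}P,\qquad z_+(t)=N-z_{a_+}(\tau_+-t).
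\]
The constant in $z_0$ is fixed by requiring $z_0(t)-a_-(t-\tau_-)^2/2P\to b(a_-)$ as $t\to-\infty$. By \eqref{za} and the choice \eqref{mu}, we have $z_0\simeq z_\pm$ in a fixed complex neighbourhood of $I_0\cap I_\pm$. Also
\begin{equation}\label{cont}
W*z_0'=\mu-V,\qquad 2\pi z_0=K*z_0+V'.
\end{equation}

A function $h$, possibly depending on $N$, is called \emph{interior} if it is holomorphic in a fixed strip and is $O(\mu^Ce^{-c\operatorname{dist}(t,I_0)})$ there. Let $\saw(x)$ be the integer nearest to $x$, minus $x$. Then
\[
\saw(x)=-\frac1\pi\Im\ln(1+e^{2\pi ix}),\qquad \saw^2(x)-\frac1{12}=\frac1{\pi^2}\Re\Li_2(-e^{2\pi ix}).
\]
Let $z_*$ be one of $z_0,z_\pm$. Near $I_0$ we have $\Re z_*'\ge c\mu$, so $|e^{\pm2\pi iz_*(t)}|\le e^{-c\mu|\Im t|}$ for $\pm\Im t\ge0$. We move the terms containing $e^{2\pi iz_*}$ upwards and their conjugates downwards. For interior $h$ this gives
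\begin{equation}\label{osc}
\int h\saw(z_*)\simeq0,\qquad \int h\saw^2(z_*)\simeq\frac1{12}\int h,\qquad \sum_{z_*(t)\in\mathbb Z+\frac12}h(t)\simeq\int hz_*' .
\end{equation}
The sums and integrals are over a slightly larger interval $I_0$, and $h$ need only be holomorphic near it. The third formula follows from the first by integration by parts.

\begin{lem}\label{lem3}
For $*\in\{-,0,+\}$, the minimizer satisfies $z\simeq z_*$ in a fixed complex neighbourhood of $I_*$. Each $t_j\in I_*$ is within $O(e^{-c\mu})$ of the corresponding solution of $z_*(t)=j-\frac12$.
\end{lem}

\begin{proof}
Let $\tilde t_j$ solve $z_0(t)=j-\frac12$ if there is a solution in $[\tau_-/2,\tau_+/2]$. For smaller $j$ put $\tilde t_j=\tau_-+E_{j-1}(a_-)$, and for larger $j$ put $\tilde t_j=\tau_+-E_{N-j}(a_+)$. Since the models agree on overlaps, these points have the second property in the lemma. Let $\tilde z$ and $\tilde n$ be their counting functions.

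Near $I_\pm$ we have $\tilde z\simeq z_\pm$, because $S$ and $V'$ approach their limits exponentially. On any $I_0$ we have $\tilde n-z_0=\saw(z_0)$ outside a set of exponentially small measure. So \eqref{cont} and \eqref{osc} give $2\pi(\tilde z-z_0)=K*(\tilde n-z_0)\simeq0$ near $I_0$. Thus the gradient at $\tilde t$ is $O(e^{-c\mu})$.

Consecutive points $\tilde t_j$ are at bounded distance. Hence \eqref{hess} gives $H\ge cN^{-2}$ in the unit ball around $\tilde t$. By convexity, the minimizer lies within $O(e^{-c\mu})$ of $\tilde t$.
\end{proof}

This proves Theorem \ref{thm3}. The next lemma shows how the constant $A$ enters.

\begin{lem}\label{lem4}
Let $h$ be independent of $N$ and holomorphic in a strip. Suppose that, as $\Re t\to\pm\infty$, it equals an affine function up to $O(e^{-\delta|t|})$. Then
\[
\sum_jh(t_j)\simeq\int_{\tau_-}^{\tau_+}hz_0'+\sum_\pm\big[b(a_\pm)h(\tau_\pm)\pm A(a_\pm)h'(\tau_\pm)\big].
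\]
\end{lem}

\begin{proof}
For the function $\ln(1+e^{\tau_-/2-t})$, Lemma \ref{lem3} reduces the formula to \eqref{Ja} at the point $|\tau_-|/2$. For its derivative, it reduces to the derivative of \eqref{Ja}. The same holds at the right end. Subtracting from $h$ a combination of these four functions, with coefficients $O(\mu)$, leaves an interior function. To this we apply \eqref{osc}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

We first reduce $\cE_N$ to an explicit term and two endpoint constants. We then find the derivative of an endpoint constant in the slope, and fix the constant of integration at infinite slope.

\subsection{Reduction to endpoint constants}

Lemma \ref{lem4} and \eqref{pars} give
\begin{equation}\label{sumV}
\sum_jV(t_j)\simeq\frac{r_V\mu^3}{6P}+\Big(\xi-\frac{\pi r_V}{12}\Big)\mu+2g_V+\sum_\pm a_\pm A(a_\pm),\qquad g_V=-\frac1{4\pi}\int_+\frac{\widehat{V''}^{\,2}\,d\omega}{\omega^4\hat W}.
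\end{equation}
Let $\Psi(t)=\sum_jW(t-t_j)+V(t)-\mu$. Then
\begin{equation}\label{euler}
2\cE_N=\mu N+\sum_jV(t_j)+\sum_j\Psi(t_j).
\end{equation}
By \eqref{What}, $\Psi'=-2\pi(n-z)$. On $[t_1,t_N]$ we have $n-z=\saw(z)$ almost everywhere. Integration by parts yields
\begin{equation}\label{sumPsi}
\sum_j\Psi(t_j)=\frac\pi6(t_N-t_1)+\frac{\Psi(t_1)+\Psi(t_N)}2+\int X,
\end{equation}
where $X=\Psi z'+2\pi(\saw^2(z)-\frac1{12})$ on $[t_1,t_N]$, and $X=0$ elsewhere.

If $h$ is interior, so is $W*h$. Hence \eqref{osc} and \eqref{cont} give $\int h\Psi\simeq\int h\,(W*z_0'+V-\mu)=0$. Applying this to $hz'$, and using \eqref{osc} again, we obtain
\begin{equation}\label{hX}
\int hX\simeq0\qquad\text{for interior }h .
\end{equation}

Let $\Psi_a(E)=\sum_jW(E-E_j)-aE$. Define $X_a$ on $[E_0,\infty)$ from $\Psi_a$ and $z_a$ in the same way as $X$. With $\phi(t)=1/(1+e^t)$, put $x_a(L)=\int\phi(E-L)X_a(E)dE$. For $\frac13\le L/|\tau_-|\le\frac23$, Lemma \ref{lem3} gives
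\[
x_{a_-}(L)\simeq\int\phi(t-\tau_--L)X(t)\,dt .
\]
By \eqref{hX}, the right side is constant in this range up to $O(e^{-c\mu})$. The ranges for consecutive $N$ overlap, so $x_a(L)$ converges exponentially fast to a limit $x_a$. Another use of \eqref{hX} gives $\int X\simeq x_{a_+}+x_{a_-}$.

We now insert \eqref{mu}, \eqref{sumV} and \eqref{sumPsi} into \eqref{euler}. The terms linear in $\mu$ cancel, and we are left with
\begin{equation}\label{ENe}
\cE_N\simeq\frac{r_V\mu^3}{3P}+g_V+e(a_+)+e(a_-),
\end{equation}
where
\begin{equation}\label{ea}
2e(a)=aA(a)+x_a+\tfrac12\Psi_a(E_0)-\tfrac\pi6E_0(a).
\end{equation}

\subsection{The differential identity}

Take $V$ even, and replace it by $\lambda V$. Since the roots form a critical point, $\partial_\lambda\cE_N=\sum_jV(t_j)$. By \eqref{mu}, applying $\lambda\partial_\lambda$ at fixed $N$ to the first two terms of \eqref{ENe} gives exactly the first three terms of \eqref{sumV}. We integrate over a compact interval of $\lambda$ and let $N\to\infty$. The result is $e'(a)=A(a)$. By \eqref{Aa}, $e(a)$ differs by a constant from
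\begin{equation}\label{estar}
e_*(a)=-\frac18\int_+\Sigma(\omega)\coth\frac{a\omega}2\,\frac{d\omega}{\omega^2}.
\end{equation}

\subsection{The constant of integration}

Let $E(s)$, $s\ge0$, be the inverse function of $z_a-\frac12$. By \eqref{zb},
\[
|E^{(k)}(s)|\le C_k\big(a(1+s)\big)^{-k/2},\qquad k\ge1 .
\]
Let $a\ge1$, and let $\varpi$ be a bounded $1$-periodic function of mean zero. We integrate by parts until the fifth derivative of $E$ appears. For $1\le k\le4$ this gives
\begin{equation}\label{parts}
\int_s^\infty\varpi E^{(k)}=\sum_{l=k}^4\varpi_l(s)E^{(l)}(s)+O\big(a^{-1/2}(1+s)^{-3/2}\big),
\end{equation}
where the $\varpi_l$ are again periodic of mean zero.

Now $d\Psi_a/ds=-2\pi\saw(s+\frac12)E'(s)$. So $\Psi_a$ has a limit at infinity. This limit is $0$, because $\int h\Psi\simeq0$ for interior $h$. Hence $\Psi_a$ has the form \eqref{parts}. Applying \eqref{parts} once more, we see that
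\[
\int_{E_0}^\infty X_a\,dE=\int_0^\infty\Big[\Psi_a+2\pi\Big(\saw^2(s+\tfrac12)-\frac1{12}\Big)E'\Big]ds
\]
converges and is $O(a^{-1/2})$. Its value is $x_a$. Also $\Psi_a(E_0)=O(a^{-1/2})$. So \eqref{ea} and Proposition \ref{prop2} give
\[
e(a)-\tfrac a2A(a)\to-\tfrac\pi{12}E_*,\qquad a\to\infty .
\]

We compute the same limit for $e_*$. The pole of $\Sigma$ at $0$ contributes a multiple of $a^2$ to $e_*$, which is annihilated by $1-\frac a2\partial_a$. With $h(y)=(\coth y-1/y)/y$, the rest of $\Sigma$ is
\[
\Sigma_1(\omega)=\omega\sum_c\frac{\theta_c}2\Big[h\Big(\frac{\theta_c\omega}2\Big)-h(\pi\omega)\Big].
\]
It is bounded, and is $O(\omega^3)$ at $0$. By dominated convergence and Frullani's formula,
\[
e_*(a)-\frac a2A(a)\to-\frac14\int_0^\infty\frac{\Sigma_1}{\omega^2}d\omega=-\frac14\sum_c\frac{\theta_c}6\ln\frac{2\pi}{\theta_c}=-\frac\pi{12}E_* .
\]
Hence $e=e_*$.

For the function \eqref{WV} we have $\widehat{V''}=2\pi N_f\sinh(\theta_3\omega/2)/\sinh\pi\omega$ and $r_V\mu^3/3P=\frac23\hat N\mu$. So \eqref{ENe} and \eqref{estar} give Theorem \ref{thm1}. \qed

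\medskip
For $N_f=1$, put $\kappa_j=\coth(\pi\Delta_j\omega/2)$. By the addition formula, the bracket in \eqref{g} equals $2+\sum_{j<k}\kappa_j\kappa_k-\coth\pi\omega\sum_j\kappa_j$. Summing residues in the upper half-plane gives
\[
\int_+\coth^2\frac{\pi\omega}4\,\frac{d\omega}{\omega^2}=\frac{\zeta(3)}\pi,\qquad \int_+\coth\frac{\pi\omega}4\coth\pi\omega\,\frac{d\omega}{\omega^2}=\frac{\zeta(3)}{4\pi}-2\mathsf G .
\]
Corollary \ref{cor1} follows.

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

In this section, ``const'' denotes a quantity independent of $N$.

\subsection{The determinant of the Hessian}

For a finite measure $\nu$, let $D(\nu)$ be the Fredholm determinant of $1-K\nu$, where $K\nu h=\int K(\cdot-s)h(s)d\nu(s)$. By \eqref{hess},
\begin{equation}\label{detH}
\det H=D(\nu)\prod_j2\pi z'(t_j),\qquad \nu=\sum_j\frac{\delta_{t_j}}{2\pi z'(t_j)}.
\end{equation}

\begin{lem}\label{lem5}
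With $R=\tau_+-\tau_-=r_V\mu$, we have
\[
\ln D(\nu)\simeq\Big(\frac1{12}-\frac{\pi\Theta}6\Big)R+\ln R+{\rm const}.
\]
\end{lem}

\begin{proof}
\emph{A continuous parameter.} Let $\nu_\pm$ have mass $1/(2\pi z_{a_\pm}'(E_j))$ at each point $\tau_\pm\mp E_j(a_\pm)$. With $\phi$ as above and $\bar\phi=1-\phi$, put $\nu_\mu=\phi\nu_-+\bar\phi\nu_+$. This measure is defined for all large real $\mu$.

Let $\mathcal B$ be the space of bounded holomorphic functions on a fixed narrow strip. By Lemma \ref{lem3} and \eqref{osc}, each of $\nu,\nu_\pm,\nu_\mu$ acts on interior functions as $dt/2\pi$, up to $O(e^{-c\mu})$. Splitting a function by translates of $\phi$ at $\tau_\pm/2$, we also see that $\nu-\nu_\mu$ has norm $O(e^{-c\mu})$ as a functional on $\mathcal B$. Since $H\ge cN^{-2}$, the inverse of $1-K\nu$ on $\mathcal B$ has norm $O(\mu^C)$. Hence the same is true for $\nu_\mu$, and $\ln D(\nu)\simeq\ln D(\nu_\mu)$.

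This bound on the inverse holds for every large real $\mu$. Indeed, replacing $V$ by $sV(t/s)$ keeps the slopes and multiplies $m_V>0$ by $s^2$. So every large $\mu$ arises from \eqref{mu} for some $N$ and some $s$ in a fixed compact interval.

\emph{The resolvent.} Let $\cG(\cdot,s)=(1-K\nu_\mu)^{-1}K(\cdot-s)$. This kernel is symmetric, holomorphic in a strip in each variable, and $O(\mu^C)$. Put $\gamma=4\pi^2/P$. Let $G_0$ be the even function with $\widehat{G_0''}=-2\pi\hat K/\hat W$ for which $G_0(t)+\gamma|t|/2$ decays exponentially. It satisfies $G_0-K*G_0/2\pi=K$. We claim that, for $t,s\in[\tau_-/8,\tau_+/8]$,
\begin{equation}\label{green}
\cG(t,s)\simeq\Gamma(t,s):=G_0(t-s)+\frac\gamma{2R}\big[(t-\tau_-)(\tau_+-s)+(s-\tau_-)(\tau_+-t)\big].
\end{equation}

Fix $s$, and let $l_\pm(t)=\pm a_\pm(\tau_\pm-t)/P$. As $t\to\pm\infty$, $\Gamma(t,s)$ approaches a multiple $c_\pm l_\pm(t)$ exponentially fast. Put
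\[
u=\Gamma(\cdot,s)+\sum_\pm c_\pm(z_\pm'-l_\pm)\in\mathcal B .
\]
Where $t/\tau_\pm\ge\frac14$ we have $u\simeq c_\pm z_\pm'$, and $z_\pm'=K\nu_\pm z_\pm'$ holds exactly. Near $I_0$ we have $u\simeq\Gamma$, and there $K\nu_\mu$ acts as convolution with $K/2\pi$, which fixes affine functions. So $(1-K\nu_\mu)u\simeq K(\cdot-s)$ in $\mathcal B$. This proves \eqref{green}.

\emph{The derivative.} Moving $\tau_+$ alone gives
\[
\partial_{\tau_+}\ln D(\nu_\mu)=-\int\frac d{dt}\big[\bar\phi(t)\cG(t,t)\big]d\nu_+(t).
\]
Since $K'(0)=0$, we have $\frac d{dt}\cG(t,t)=2\int K'(t-s)\cG(s,t)d\nu_\mu(s)$. The measure $\bar\phi\nu_+-\bar\phi\nu_\mu=\phi\bar\phi(\nu_+-\nu_-)$ is negligible on $\mathcal B$. After antisymmetrizing in $t$ and $s$, the integrand is $O(\mu^Ce^{-c|t|-c|s|})$. Hence
\[
\partial_{\tau_+}\ln D\simeq-\frac1{2\pi}\int\bar\phi'(t)\Gamma(t,t)dt-\frac1{4\pi^2}\iint\big(\bar\phi(t)-\bar\phi(s)\big)K'(t-s)\Gamma(t,s)\,dt\,ds .
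\]

We have $\int tK'=-2\pi$ and $\int t^3K'=-6P$. So the right side vanishes when $\Gamma$ is replaced by $1$ or $t+s$, and equals $-P/4\pi^2$ when it is replaced by $ts$. The polynomial part of $\Gamma$ thus contributes $1/R$. To treat $G_0$, put
\[
\mathsf s(\omega)=1-\frac{\hat K}{2\pi}=\frac{\prod_c(1-e^{-\theta_c|\omega|})}{1-e^{-2\pi|\omega|}}.
\]
By Parseval's formula, $G_0$ contributes
\[
-\frac{K(0)}{2\pi}-\frac1{4\pi^2}\int(tK)'G_0=-\frac1{2\pi}\int\frac{\omega\mathsf s'}{\mathsf s}d\omega=\frac1{2\pi}\int\ln\mathsf s\,d\omega=\frac1{12}-\frac{\pi\Theta}6 .
\]
By reflection, $-\partial_{\tau_-}\ln D$ has the same value. Integration in $\mu$ proves the lemma.
\end{proof}

\subsection{The remaining terms}

Let $L=\chi\ell_0+\sum_c(\fp_c-\chi)\ell_{\theta_c}$. The coefficients add up to zero, so $L$ decays exponentially. The transform of $\ell_\theta$ is $-\pi\cosh((\pi-\theta)\omega)/(\omega\sinh\pi\omega)$. It follows that $\hat L=-\frac14\hat W\sum_c\fp_c\,\omega\coth(\theta_c\omega/2)$. By \eqref{cont},
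\begin{equation}\label{Lz}
L*z_0'=-\sum_c\frac{\fp_c}{2\theta_c}\big(\mu-V+k_{\theta_c/2}*V''\big).
\end{equation}
Define
\[
Z_i=\sideset{}{'}\sum_jL(t_i-t_j)-\chi\ln\big(2\pi z'(t_i)\big)-(L*z_0')(t_i),
\]
where the prime omits only the term $\chi\ell_0(0)$.

We claim that $Z_i\simeq0$ for $t_i\in I_0$. Let $L_0=\ell_0-\ell_\pi=\ln|\tanh(t/2)|$. The function $L-\chi L_0$ is holomorphic in a strip, so \eqref{osc} applies to it. For $L_0$ we may replace the roots by the solutions $s_j$ of $z_0=j-\frac12$, whose spacings are at least $c/\mu$. The contour shift used for \eqref{osc} now picks up half-residues:
\[
\sum_jL_0(t-s_j)-(L_0*z_0')(t)\simeq{\rm p.v.}\!\int\frac{\saw(z_0(s))}{\sinh(t-s)}ds\simeq\ln|2\cos\pi z_0(t)|.
\]
This holds uniformly in $t\in I_0$. Subtracting $\ell_0(t-s_i)$ and letting $t\to s_i$ proves the claim.

For $t_i\in I_-$, Lemma \ref{lem3} shows that $Z_i$ is exponentially close to a number $Z_i^-$ which is built from the $E_j(a_-)$ and does not depend on $N$. Choosing $N$ so that $t_i$ is near $\tau_-/2$, we see that $Z_i^-=O(e^{-c\sqrt i})$. The same holds at the right end. Hence $\sum_iZ_i\simeq{\rm const}$, and \eqref{FN} and \eqref{detH} give
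\[
F_N\simeq\chi\ln D(\nu)+\sum_i(Y-L*z_0')(t_i)+{\rm const}.
\]

The function $Y$ has slopes $y_+=N_f\fn_3$ and $y_-=N_f\fn_4$, and $m_Y=N_f\fp_3(\pi^2/6-\theta_3^2/8)$. Up to constants, Lemma \ref{lem4} gives
\begin{gather*}
\sum_iY(t_i)\simeq\sum_\pm\Big[\frac{y_\pm\mu^3}{6Pa_\pm^2}+\frac{y_\pm b(a_\pm)}{a_\pm}\mu\Big]+\frac{m_Y}P\mu,\\
\sum_i(\mu-V(t_i))\simeq\frac{r_V\mu^3}{3P}-2\xi\mu,\qquad \sum_i(k_{\theta_c/2}*V'')(t_i)\simeq\frac{\theta_c^2d_V}{12P}\mu .
\end{gather*}
Combining these with \eqref{Lz} and Lemma \ref{lem5}, we arrive at
\begin{align*}
F_N\simeq{}&\frac{\mu^3}{6P}\Big[r_V\sum_c\frac{\fp_c}{\theta_c}+\sum_\pm\frac{y_\pm}{a_\pm^2}\Big]+\chi\ln\mu+{\rm const}\\
&+\mu\Big[-\xi\sum_c\frac{\fp_c}{\theta_c}+\frac{d_V}{24P}\sum_c\fp_c\theta_c+\frac{m_Y}P+\sum_\pm\frac{y_\pm b(a_\pm)}{a_\pm}+\chi r_V\Big(\frac1{12}-\frac{\pi\Theta}6\Big)\Big].
\end{align*}
In terms of the $\Delta_k$, the first bracket equals $\frac{r_V}{2\pi}\sum_k\fn_k/\Delta_k$ and the second equals $-\mathfrak c/(12\pi)$. Since $r_V\mu^2=2P\hat N$, this is Theorem \ref{thm2}. \qed

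\end{document}
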